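\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\mt}{\mathcal{T}^N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dxt}{\,\mathrm{d}x\,\mathrm{d}t}
\DeclareMathOperator{\Div}{div}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfj}{\mathbf{j}}
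\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\bfchi}{\boldsymbol{\chi}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Compressible fluids with transport noise]{A one-parameter construction for compressible fluids with space-dependent transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breit, Feireisl, Hofmanov\'a and Mucha that the compressible Navier--Stokes system with space-dependent transport noise has dissipative martingale solutions for $\gamma>N/2$, $N=2,3$, and all initial data of finite energy. We relax only the relation between momentum and velocity. The relaxed system has one parameter and unique global strong solutions, which satisfy the balance laws exactly. Along each path of the stochastic flow, a single entropy estimate for the truncated density shows that every weak cluster point of the approximations is a solution. Adaptedness follows from the compactness theorem for Young measures. No existence or compactness theorem for compressible fluids is assumed.
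\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous barotropic gas on the torus $\mt=\R^N/\mathbb Z^N$, $N=2,3$, whose density $\varrho$ and velocity $\bfu$ are subject to random transport:
\begin{equation}\label{eq:spde}
\begin{aligned}
\dd\varrho+\Div(\varrho\bfu)\dt&=\sum_{k=1}^K\Div(\varrho\bfQ_k)\circ\dd W_k,\\
\dd(\varrho\bfu)+\big[\Div(\varrho\bfu\otimes\bfu)+\nabla p(\varrho)-\Div\mathbb S(\nabla\bfu)\big]\dt&=\sum_{k=1}^K\Div(\varrho\bfu\otimes\bfQ_k)\circ\dd W_k.
\end{aligned}
\end{equation}
Here $W=(W_1,\dots,W_K)$ is a Wiener process, the $\bfQ_k$ are smooth solenoidal vector fields, and
\[
p(\varrho)=a\varrho^\gamma,\qquad \mathbb S(\nabla\bfu)=\mu(\nabla\bfu+\nabla\bfu^\top)+\lambda\Div\bfu\,\mathbb I,\qquad a,\mu,\lambda>0 .
\]

Without noise, global weak solutions go back to Lions \cite{Li}. Feireisl \cite{Fe} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} reached the range $\gamma>N/2$ by controlling the oscillations of truncated densities. The usual construction removes a Galerkin projection, an artificial viscosity and an artificial pressure one after the other; a different scheme, with five parameters, is given in \cite{ChMZ}. The recent preprints \cite{HPZ,LZ} treat smaller exponents for the deterministic problem in three dimensions. We do not pursue that direction.

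\subsubsection*{Stochastic forcing}
A random force in the momentum equation was treated pathwise in \cite{FMN}, and in the framework of martingale solutions in \cite{BH,BFH}. In the latter works each layer of the approximation is accompanied by a change of probability space through a representation theorem of Skorokhod type.

\subsubsection*{Transport noise}
Noise of transport type is motivated by the work of Holm \cite{Ho}. System \eqref{eq:spde} was solved in \cite{BFHZ} for constant $\bfQ_k$, and by Breit, Feireisl, Hofmanov\'a and Mucha \cite{BFHM} in general. Following \cite{HLP}, they compose the unknowns with the flow
\begin{equation}\label{eq:flow}
\bfphi(t,x)=x-\sum_{k=1}^K\int_0^t\bfQ_k(\bfphi(t',x))\circ\dd W_k(t').
\end{equation}
For $\eta=\varrho\circ\bfphi$ and $\bfv=\bfu\circ\bfphi$ this leads to
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_t\eta+\Div^{\bfphi}(\eta\bfv)&=0,\\
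\partial_t(\eta\bfv)+\Div^{\bfphi}(\eta\bfv\otimes\bfv)+\nabla^{\bfphi}p(\eta)&=\Div^{\bfphi}\mathbb S(\nabla^{\bfphi}\bfv),
\end{aligned}
\end{equation}
where the operators, defined in Section~\ref{s:flow}, have random coefficients that cannot be differentiated in time. The main theorem of \cite{BFHM} is the existence of renormalised dissipative martingale solutions to \eqref{eq:sys}. Its proof starts from a quasilinear parabolic system and takes three successive limits. Each requires the Jakubowski--Skorokhod theorem, a pressure estimate and its own proof of strong convergence of the density. Chen and Gao \cite{CG} have since adapted this strategy, with five parameters, to a fluid--structure problem.

We prove the same theorem with one limit. There are three simplifications.

\begin{itemize}
\item \emph{The approximation.} We write the momentum as $\eta\bfV$ and couple $\bfV$ to the transporting velocity $\bfv$ by the friction $n\eta(\bfv-\bfV)$. The velocity then solves a linear elliptic equation, while $(\log\eta,\bfV)$ solves a transport equation. The maximum $R$ of the density satisfies $R^\gamma\leq C_n(1+R^{N/2})$, so strong solutions are global for $\gamma>N/2$. No artificial term enters the balance of mass or momentum.

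\item \emph{The density.} We truncate the density to $[1/k,k]$ and compare the entropy of the truncation with the entropy of its weak limit. The pressure absorbs the truncation error pointwise, up to a remainder that vanishes as $k\to\infty$. We need no bound on the oscillation defect measure, and we need not know in advance that the limit is renormalised.

\item \emph{Adaptedness.} All estimates are proved along one fixed path $\bfphi$. Probability enters only at the end, through a Young measure on the original Wiener space.
\end{itemize}

To our knowledge, the relaxed system and this form of the entropy argument are new. The other ideas are borrowed. The flow transformation and the freezing of the flow on short time intervals are taken from \cite{BFHM}. The pressure estimate, the effective viscous flux and its commutator structure are due to Lions \cite{Li}. The coercivity of the pressure against a truncated density is the key observation of \cite{Fe,FNP}. Two velocities, related by a different law, occur in Brenner's model \cite{FV}. Our treatment of the relaxed system draws on the theory of the semi-stationary Stokes system \cite[Chapter~8]{Li}, on density bounds along trajectories as in \cite{De}, and on the logarithmic estimate of \cite{BKM}. Young measures are an established way to construct weak solutions of stochastic equations; see \cite{JM,JKR}.

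Section~\ref{s:2} states the theorem and the general tools that we quote. Section~\ref{s:3} solves the relaxed system, Section~\ref{s:4} passes to the limit along a fixed path, and Section~\ref{s:5} constructs the stochastic basis.

\section{Problem formulation and main result}\label{s:2}

Fix $T>0$ and put $D=(0,T)\times\mt$. We write $\|\cdot\|_\ell$ for the norm of $L^\ell(\mt)$, $\ell'$ for the conjugate exponent, and $\mean f=\int_{\mt}f\dx$. The function $\Delta^{-1}f$ is the solution of $\Delta u=f-\mean f$ with mean zero. Repeated indices are summed. We set
\[
\nu=\lambda+2\mu,\qquad r=\frac{2\gamma}{\gamma+1},\qquad P(\eta)=\frac a{\gamma-1}\eta^\gamma .
\]

\subsection{Flow transformation}\label{s:flow}

An \emph{admissible path} is a continuous map $\bfphi:[0,T]\to C^2(\mt,\mt)$ whose values are measure preserving diffeomorphisms. For smooth solenoidal $\bfQ_k$, the solution of \eqref{eq:flow} is adapted to the augmented filtration of $W$, and almost all its paths are admissible \cite[Chapter~4]{Ku}.

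For an admissible path let $L=\sup_t\|\nabla\bfphi(t)\|_{C^1}$ and $\bfA=(\nabla\bfphi)^{-1}$. By Cramer's rule, $\bfA$ is bounded in $C^1$ in terms of $L$. The operators $\nabla^{\bfphi}$ and $\Div^{\bfphi}$ are formed with the derivatives
\[
\partial_i^{\bfphi}f=[\partial_i(f\circ\bfphi^{-1})]\circ\bfphi=A_{ji}\partial_jf=\partial_j(A_{ji}f).
\]
The last equality holds because $\mean{\partial_i^{\bfphi}f}=0$ for all $f$, so that $\partial_jA_{ji}=0$. In particular, $\Div^{\bfphi}\bfv=\Div(\bfA\bfv)$. A change of variables and integration by parts give
\begin{equation}\label{eq:korn}
\int_{\mt}\mathbb S(\nabla^{\bfphi}\bfv):\nabla^{\bfphi}\bfv\dx=\mu\|\nabla^{\bfphi}\bfv\|_2^2+(\lambda+\mu)\|\Div^{\bfphi}\bfv\|_2^2 .
\end{equation}
Note also that $|\nabla\bfv|\leq c(L)|\nabla^{\bfphi}\bfv|$.

\subsection{The concept of solution}

The initial data are deterministic and satisfy
\begin{equation}\label{eq:data}
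0\leq\varrho_0\in L^\gamma(\mt),\qquad\bfq_0\in L^r(\mt),\qquad\varrho_0^{-1/2}\bfq_0\in L^2(\mt).
\end{equation}
As usual, $\bfq_0$ and $\varrho_0^{-1/2}\bfq_0$ are understood to vanish where $\varrho_0=0$.

\begin{Definition}\label{d:path}
Let $\bfphi$ be an admissible path. A pair $(\eta,\bfv)$ is a \emph{dissipative solution along $\bfphi$} if:
\begin{enumerate}[(a)]
\item $0\leq\eta\in C_{\rm weak}([0,T];L^\gamma)$, $\bfv\in L^2(0,T;W^{1,2})$, $\eta\bfv\in C_{\rm weak}([0,T];L^r)$, and $(\eta,\eta\bfv)(0)=(\varrho_0,\bfq_0)$;
\item for all $\tau\in[0,T]$ and all smooth $\psi$ and $\bfpsi$ on $\mt$,
\begin{align*}
\Big[\int_{\mt}\eta\psi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_{\mt}\eta\bfv\cdot\nabla^{\bfphi}\psi\dxt,\\
\Big[\int_{\mt}\eta\bfv\cdot\bfpsi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_{\mt}\big(\eta\bfv\otimes\bfv+p(\eta)\mathbb I-\mathbb S(\nabla^{\bfphi}\bfv)\big):\nabla^{\bfphi}\bfpsi\dxt;
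\end{align*}
\item for all non-negative $\psi\in C_c^\infty([0,T))$,
\[
-\int_0^T\partial_t\psi\,\mathscr E\dt+\int_0^T\psi\int_{\mt}\mathbb S(\nabla^{\bfphi}\bfv):\nabla^{\bfphi}\bfv\dxt\leq\psi(0)\mathscr E_0,
\]
where $\mathscr E=\mean{\frac12\eta|\bfv|^2+P(\eta)}$ and $\mathscr E_0=\mean{\frac12|\bfq_0|^2/\varrho_0+P(\varrho_0)}$.
\end{enumerate}
It is \emph{renormalised} if, for every bounded $\theta\in C^1([0,\infty))$ and all $\tau,\psi$ as in (b),
\begin{equation}\label{eq:ren}
\Big[\int_{\mt}\theta(\eta)\psi\dx\Big]_0^\tau-\int_0^\tau\!\!\int_{\mt}\theta(\eta)\bfv\cdot\nabla^{\bfphi}\psi\dxt=\int_0^\tau\!\!\int_{\mt}\big(\theta(\eta)-\theta'(\eta)\eta\big)\Div^{\bfphi}\bfv\,\psi\dxt .
\end{equation}
\end{Definition}

\begin{Remark}\label{r:ren}
This class of functions $\theta$ contains the class $BC^2([0,\infty))$ used in \cite{BFHM}. In either class the right-hand side of \eqref{eq:ren} needs an interpretation: for $\theta=\sin$ and $\gamma<2$, the energy does not guarantee integrability. We read it as the limit, as $k\to\infty$, of the integrals over $\{\eta<k\}$, and we prove that this limit exists. It equals the Lebesgue integral whenever the latter is defined.
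\end{Remark}

The next definition is that of \cite[Definition~2.3]{BFHM}, with the pathwise conditions collected above.

\begin{Definition}\label{d:mart}
A \emph{dissipative martingale solution} to \eqref{eq:sys} is a tuple $((\Omega,\mf,(\mf_t)_{t\geq0},\mathbb P),\eta,\bfv,W)$ such that:
\begin{enumerate}[(a)]
\item the filtration is complete and right-continuous, and $W$ is an $(\mf_t)$-Wiener process in $\R^K$;
\item $\eta$ and $\eta\bfv$ are adapted, and $\bfv$ is adapted as a random distribution, that is, its pairings with test functions supported in $(0,t)\times\mt$ are $\mf_t$-measurable;
\item almost surely, $(\eta,\bfv)$ is a dissipative solution along the flow \eqref{eq:flow}.
\end{enumerate}
\end{Definition}

\subsection{Main result}

\begin{Theorem}[{\cite[Theorem~2.5]{BFHM}}]\label{t:main}
Let $N\in\{2,3\}$ and $\gamma>N/2$, and let $\bfQ_1,\dots,\bfQ_K\in C^\infty(\mt,\R^N)$ be solenoidal. For all data satisfying \eqref{eq:data}, system \eqref{eq:sys} has a dissipative martingale solution which is almost surely renormalised.
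\end{Theorem}

If $\varrho_0=0$, then $\eta=0$, $\bfv=0$ is such a solution. From now on we assume $\mean{\varrho_0}>0$.

\subsection{Auxiliary results}

Since $\gamma>N/2$, we can fix $\sigma\in(2,\infty)$ such that
\begin{equation}\label{eq:sigma}
\frac12-\frac1N<\frac1\sigma<\min\Big\{\frac12-\frac1{2\gamma},\ \frac1N-\frac{4-N}{4\gamma}\Big\}.
\end{equation}
The embeddings $W^{1,2}\subset L^\sigma$ and $L^{\sigma'}\subset W^{-1,2}$ are then compact, and $\sigma'<r<\gamma$.

Besides the properties of the flow \eqref{eq:flow} and textbook functional analysis, we quote three results. The first is Mikhlin's theorem on the torus \cite[Theorems~4.3.7 and~6.2.7]{Gr}: a Fourier multiplier which is smooth away from the origin and homogeneous of degree at most zero has norm at most $c\max\{\ell,\ell'\}$ on $L^\ell(\mt)$, $1<\ell<\infty$. This applies to $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$. It also applies to a solution $\bfv\in W^{1,2}$ of
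\[
\Div^{\bfphi}\mathbb S(\nabla^{\bfphi}\bfv)=\nabla^{\bfphi}\pi+\bff
\]
at a fixed time, since $\bfv\circ\bfphi^{-1}$ solves a Lam\'e system with constant coefficients. Thus, for $2\leq\ell<\infty$,
\begin{equation}\label{eq:lame}
\|\nabla\bfv\|_\ell\leq c(L)\,\ell\,(\|\pi\|_\ell+\|\bff\|_\ell),\qquad
\|\nabla\bfv\|_{W^{1,4}}\leq c(L)(\|\pi\|_{W^{1,4}}+\|\bff\|_4).
\end{equation}
The other two are Friedrichs' commutator lemma and the compactness theorem for Young measures.

\begin{Lemma}[{\cite[Lemma~II.1]{DL}}]\label{l:DL}
Let $z\in L^\infty(D)$ and $\bfw\in L^2(0,T;W^{1,2})$, and let $[\,\cdot\,]_\delta$ denote mollification in space. Then $\Div([z]_\delta\bfw)-\Div[z\bfw]_\delta\to0$ in $L^1(D)$ as $\delta\to0$.
\end{Lemma}

\begin{Lemma}[\cite{JM,Va}]\label{l:young}
Let $(\Omega_0,\mf^0,\mathbb P_0)$ be a probability space, countably generated up to null sets, and let $X_n$ be random variables with values in a compact metric space $\mathcal K$. There are a subsequence and a probability measure $\mathbb P$ on $\mf^0\otimes\mathcal B(\mathcal K)$ such that
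\[
\int_{\Omega_0}\Psi(\omega,X_n(\omega))\,\dd\mathbb P_0\to\int_{\Omega_0\times\mathcal K}\Psi\,\dd\mathbb P
\]
for every bounded $\Psi$ which is measurable in the first variable and continuous in the second.
\end{Lemma}

Lemma~\ref{l:young} is an instance of the Banach--Alaoglu theorem in the dual of $L^1(\Omega_0;C(\mathcal K))$.

\section{The approximate system}\label{s:3}

Let $\bfphi$ be an admissible path and $n\in\mathbb N$. We look for $\eta$, $\bfV$ and $\bfv$ such that
\begin{align}
\partial_t\eta+\Div^{\bfphi}(\eta\bfv)&=0,\label{eq:a1}\\
\partial_t(\eta\bfV)+\Div^{\bfphi}(\eta\bfV\otimes\bfv)&=n\eta(\bfv-\bfV),\label{eq:a2}\\
\Div^{\bfphi}\mathbb S(\nabla^{\bfphi}\bfv)-\nabla^{\bfphi}p(\eta)&=n\eta(\bfv-\bfV).\label{eq:a3}
\end{align}
The convective term has components $\partial_j^{\bfphi}(\eta V_iv_j)$. We fix smooth initial values $\eta_{0,n}>0$ and $\bfV_{0,n}$, independent of $\bfphi$, with
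\[
\eta_{0,n}\to\varrho_0\ \text{ in }L^\gamma,\qquad\sqrt{\eta_{0,n}}\,\bfV_{0,n}\to\varrho_0^{-1/2}\bfq_0\ \text{ in }L^2 .
\]
Then $\eta_{0,n}\bfV_{0,n}\to\bfq_0$ in $L^r$, the initial energies converge to $\mathscr E_0$, and the masses are bounded away from zero.

A solution on $[0,\tau]$ is called \emph{strong} if
\[
U:=(\log\eta,\bfV)\in L^\infty(0,\tau;W^{1,4})\cap W^{1,\infty}(0,\tau;L^4),\qquad\bfv\in L^\infty(0,\tau;W^{2,4}).
\]
Strong solutions conserve mass. Testing \eqref{eq:a1}, \eqref{eq:a2} and \eqref{eq:a3} with $P'(\eta)-\frac12|\bfV|^2$, $\bfV$ and $-\bfv$, respectively, we obtain
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\int_{\mt}\Big(\frac12\eta|\bfV|^2+P(\eta)\Big)\dx+\int_{\mt}\Big(\mathbb S(\nabla^{\bfphi}\bfv):\nabla^{\bfphi}\bfv+n\eta|\bfv-\bfV|^2\Big)\dx=0 .
\end{equation}
Integrating \eqref{eq:a3} gives $\mean{\eta\bfv}=\mean{\eta\bfV}$, and hence
\[
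\mean\eta\,|\mean\bfv|\leq\|\eta\bfV\|_1+\|\eta\|_\gamma\|\bfv-\mean\bfv\|_\sigma .
\]
Sobolev's inequality for $\bfv\circ\bfphi^{-1}$ bounds the last factor by $c\|\nabla^{\bfphi}\bfv\|_2$. Together with \eqref{eq:korn} and \eqref{eq:energy}, this yields
\begin{equation}\label{eq:unif}
\sup_{[0,\tau]}\big(\|\eta\|_\gamma+\|\sqrt\eta\,\bfV\|_2+\|\eta\bfV\|_r\big)+\int_0^\tau\big(\|\bfv\|_\sigma^2+\|\nabla^{\bfphi}\bfv\|_2^2+n\|\sqrt\eta(\bfv-\bfV)\|_2^2\big)\dt\leq C,
\end{equation}
with $C$ independent of $n$, $\bfphi$ and $\tau\leq T$.

\begin{Theorem}\label{t:approx}
For every $n$ and every admissible path $\bfphi$, system \eqref{eq:a1}--\eqref{eq:a3} with the above initial values has a unique strong solution $(\eta_n,\bfV_n,\bfv_n)$ on $[0,T]$. For each $t$, its restriction to $[0,t]$ is a continuous function of $\bfphi|_{[0,t]}\in C([0,t];C^2)$, with values in $L^\ell((0,t)\times\mt)$ for any $\ell<\infty$.
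\end{Theorem}

\begin{proof}
In this proof constants may depend on $n$ and on an upper bound for $L$. Equations \eqref{eq:a1} and \eqref{eq:a2} are equivalent to
\begin{equation}\label{eq:U}
\partial_tU+\bfw\cdot\nabla U=\bfF,\qquad\text{where}\quad\bfw=\bfA\bfv,\quad\bfF=\big(-\Div^{\bfphi}\bfv,\ n(\bfv-\bfV)\big).
\end{equation}

\emph{Step 1: the elliptic equation.}
Fix a time and $U\in W^{1,4}$ with $\|U\|_\infty\leq B$. The weak form of \eqref{eq:a3} is
\[
\int_{\mt}\big(n\eta\bfv\cdot\bfpsi+\mathbb S(\nabla^{\bfphi}\bfv):\nabla^{\bfphi}\bfpsi\big)\dx=\int_{\mt}\big(n\eta\bfV\cdot\bfpsi+p(\eta)\Div^{\bfphi}\bfpsi\big)\dx .
\]
By \eqref{eq:korn} and the Lax--Milgram lemma it has a unique solution, and $\|\bfv\|_{W^{1,2}}\leq C_B$. Thus $\bfv$, $\bfw$ and $\bfF$ are functions of $(U,\bfA)$. Let $(\tilde U,\tilde\bfA)$ be a second pair with the same bounds. Subtracting the weak forms, testing with $\bfv-\tilde\bfv$ and using $W^{1,2}\subset L^4$, we get
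\begin{equation}\label{eq:lip}
\|\bfv-\tilde\bfv\|_{W^{1,2}}+\|\bfw-\tilde\bfw\|_4+\|\bfF-\tilde\bfF\|_2\leq C_B\big(\|U-\tilde U\|_2+\|\bfA-\tilde\bfA\|_\infty\big).
\end{equation}

The force $\bff=n\eta(\bfv-\bfV)$ is bounded by $C_B$ in $L^4$. By \eqref{eq:lame}, $\bfv$ is then bounded in $W^{1,4}\subset C^{1/4}$, so $\|\bff\|_\infty\leq C_B$. Put $y=e^2+\|U\|_{W^{1,4}}$. Applying \eqref{eq:lame} again gives $\|\nabla\bfv\|_\ell\leq C_B\ell$ for all $\ell\geq2$, and $\|\bfv\|_{W^{2,4}}\leq C_By$. Comparing $\nabla\bfv$ with its averages over balls of radius $\delta$, we find
\[
\|\nabla\bfv\|_\infty\leq C_B\big(\delta^{1/4}y+\delta^{-N/\ell}\ell\big).
\]
With $\delta=y^{-4}$ and $\ell=\log y$ we arrive at
\begin{equation}\label{eq:log}
\|\bfv\|_{W^{2,4}}+\|\bfF\|_{W^{1,4}}\leq C_By,\qquad\|\nabla\bfw\|_\infty\leq C_B\log y .
\end{equation}

\emph{Step 2: local existence and stability.}
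For $\bfw\in C([0,\tau];C^1)$, the linear equation $\partial_tZ+\bfw\cdot\nabla Z=\bfF$ is solved by characteristics, and
\begin{equation}\label{eq:transport}
\|Z(t)\|_X\leq\|Z(0)\|_X+\int_0^t\big(c\|\nabla\bfw\|_\infty\|Z\|_X+\|\bfF\|_X\big)\dt',\qquad X=L^2\text{ or }W^{1,4}.
\end{equation}
Let $U_0$ be the initial value, and consider the closed subset of $C([0,\tau];L^2)$ defined by $\sup_t\|U\|_{W^{1,4}}\leq\|U_0\|_{W^{1,4}}+1$. For $U$ in this set, $\bfv$ is continuous in $W^{1,2}$ by \eqref{eq:lip} and bounded in $W^{2,4}$ by \eqref{eq:log}. Hence $\bfw\in C([0,\tau];C^1)$. Let $Z$ solve the linear equation with these $\bfw,\bfF$ and with $Z(0)=U_0$. Two such solutions satisfy
\[
(\partial_t+\bfw\cdot\nabla)(Z-\tilde Z)=\bfF-\tilde\bfF-(\bfw-\tilde\bfw)\cdot\nabla\tilde Z .
\]
Since $\nabla\tilde Z$ is bounded in $L^4$, the right-hand side is controlled in $L^2$ by \eqref{eq:lip}. By \eqref{eq:log} and \eqref{eq:transport}, the map $U\mapsto Z$ therefore preserves our set and is a contraction, provided $\tau$ is small in terms of $n$, $L$ and $\|U_0\|_{W^{1,4}}$. Its fixed point is a strong solution.

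For two strong solutions along paths $\bfphi$ and $\tilde\bfphi$, the same difference estimate and Gronwall's lemma give
\begin{equation}\label{eq:stab}
\sup_{[0,t]}\big(\|U-\tilde U\|_2+\|\bfv-\tilde\bfv\|_2\big)\leq C\sup_{[0,t]}\|\bfA-\tilde\bfA\|_\infty,
\end{equation}
where $C$ also depends on the norms of $U$ and $\tilde U$ in $L^\infty(0,t;W^{1,4})$. It remains to bound this norm in terms of $n$ and $L$, on any interval $[0,\tau]\subset[0,T]$ of existence. The solution then extends to $[0,T]$. Uniqueness and continuous dependence follow from \eqref{eq:stab} and interpolation with $L^\infty$.

\emph{Step 3: the upper bound for the density.}
Let $R=\max_{[0,\tau]\times\mt}\eta$ and let $Y_t$ be the flow of $\bfw$. By \eqref{eq:U},
\begin{equation}\label{eq:V}
\bfV(t,Y_t)=e^{-nt}\bfV_{0,n}+\int_0^tne^{-n(t-t')}\bfv(t',Y_{t'})\dt' .
\end{equation}
The map $Y_t$ carries $\eta_{0,n}\dx$ to $\eta(t)\dx$. Taking norms in $L^\sigma(\eta_{0,n}\dx)$ and using \eqref{eq:unif}, we obtain
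\[
\|\eta^{1/\sigma}\bfV(t)\|_\sigma\leq R^{1/\sigma}\Big(\|\bfV_{0,n}\|_\sigma+n\int_0^t\|\bfv\|_\sigma\dt'\Big)\leq CR^{1/\sigma}.
\]
Define $\ell$ by $\frac1\ell=\frac{4-N}{4\gamma}+\frac1\sigma$. Then $\ell>N$ by \eqref{eq:sigma}, and H\"older's inequality gives
\begin{equation}\label{eq:f}
\|\bff\|_\ell\leq n\,\|\eta\|_\gamma^{1-N/4}\,R^{N/4-1/\sigma}\,\|\eta^{1/\sigma}(\bfv-\bfV)\|_\sigma\leq CR^{N/4}(1+\|\bfv\|_\sigma).
\end{equation}
Consider the effective viscous flux $G=p(\eta)-\nu\Div^{\bfphi}\bfv$. Its mean $\mean{p(\eta)}$ is bounded, and the divergence of \eqref{eq:a3} reads $-\Delta(G\circ\bfphi^{-1})=\Div(\bff\circ\bfphi^{-1})$. As $\ell>N$, it follows that $\|G\|_\infty\leq C(1+\|\bff\|_\ell)$. On the other hand, $p=p(\eta)$ satisfies
\[
(\partial_t+\bfw\cdot\nabla)p=-\gamma p\Div^{\bfphi}\bfv=\frac\gamma\nu\,p\,(G-p)\leq\frac\gamma{4\nu}G^2 .
\]
Integrating along $Y_t$ and using \eqref{eq:f} and \eqref{eq:unif}, we find
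\[
aR^\gamma\leq C+C\int_0^\tau\|G\|_\infty^2\dt\leq C(1+R^{N/2}).
\]
Since $\gamma>N/2$, this gives $R\leq C$.

\emph{Step 4: the remaining bounds.}
Now $\Div^{\bfphi}\bfv=(p-G)/\nu$ is bounded in $L^2(0,\tau;L^\infty)$, so $\log\eta$ is bounded by \eqref{eq:U}. By \eqref{eq:lame} and \eqref{eq:f}, $\bfv$ is bounded in $L^2(0,\tau;W^{1,\ell})\subset L^2(0,\tau;L^\infty)$, so $\bfV$ is bounded by \eqref{eq:V}. Hence \eqref{eq:log} holds with $B$ depending only on $n$ and $L$. Then \eqref{eq:transport} yields
\[
y(t)\leq y(0)+C\int_0^ty\log y\dt',
\]
and therefore $\log y(t)\leq e^{CT}\log y(0)$.
\end{proof}

\section{The relaxation limit}\label{s:4}

In this section the admissible path $\bfphi$ is fixed, and no probability is involved. Our goal is the following statement.

\begin{Theorem}\label{t:limit}
Suppose that, along a subsequence, $\eta_n\rightharpoonup\eta$ in $L^\gamma(D)$ and $\bfv_n\rightharpoonup\bfv$ in $L^2(D)$. Then $(\eta,\bfv)$ is a renormalised dissipative solution along $\bfphi$.
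\end{Theorem}

As the limit is given, we may pass to further subsequences freely. Constants are now independent of $n$. We abbreviate
\[
\bfm_n=\eta_n\bfV_n,\quad p_n=p(\eta_n),\quad d_n=\Div^{\bfphi}\bfv_n,\quad G_n=p_n-\nu d_n,\quad\mathbb T_n=p_n\mathbb I-\mathbb S(\nabla^{\bfphi}\bfv_n).
\]
Subtracting \eqref{eq:a3} from \eqref{eq:a2} removes the friction:
\begin{equation}\label{eq:mom}
\partial_t\bfm_n+\Div^{\bfphi}(\bfm_n\otimes\bfv_n+\mathbb T_n)=0 .
\end{equation}
Moreover, $\eta_n\in W^{1,4}(D)$ takes values in a compact subset of $(0,\infty)$. The chain rule gives
\begin{equation}\label{eq:renn}
\partial_t\theta(\eta_n)+\Div^{\bfphi}(\theta(\eta_n)\bfv_n)=\big(\theta(\eta_n)-\theta'(\eta_n)\eta_n\big)d_n
\end{equation}
for every continuous, piecewise $C^1$ function $\theta$ on $(0,\infty)$. At the corners of $\theta$ we may put $\theta'=0$, since the derivatives of $\eta_n$ vanish almost everywhere on its level sets.

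\subsection{Weak compactness}

By \eqref{eq:unif}, $\bfv_n\rightharpoonup\bfv$ in $L^2(0,T;W^{1,2})$, and so $d_n\rightharpoonup d=\Div^{\bfphi}\bfv$ in $L^2(D)$. By \eqref{eq:a1} and \eqref{eq:mom}, the pairings of $\eta_n$ and $\bfm_n$ with a smooth function of $x$ are bounded in $W^{1,2}(0,T)$. The Arzel\`a--Ascoli theorem thus gives
\begin{equation}\label{eq:weak}
\eta_n\to\eta\ \text{ in }C_{\rm weak}([0,T];L^\gamma),\qquad\bfm_n\to\bfm\ \text{ in }C_{\rm weak}([0,T];L^r),
\end{equation}
with $\eta\geq0$ and $(\eta,\bfm)(0)=(\varrho_0,\bfq_0)$.

All products with $\bfv_n$ are handled by one observation:
\begin{equation}\label{eq:prod}
\begin{gathered}
\text{if $f_n$ is bounded in $L^\infty(0,T;L^{\sigma'})$ and $f_n(t)\rightharpoonup f(t)$ for a.e.\ $t$,}\\
\text{then }\int_Df_n\bfv_n\dxt\to\int_Df\bfv\dxt .
\end{gathered}
\end{equation}
Indeed, $f_n\to f$ in $L^2(0,T;W^{-1,2})$ by compact embedding and dominated convergence. The hypothesis is preserved when $f_n$ is multiplied by a fixed bounded function. Hence $\eta_n\bfv_n\rightharpoonup\eta\bfv$ and $\bfm_n\otimes\bfv_n\rightharpoonup\bfm\otimes\bfv$ in $L^1(D)$.

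By \eqref{eq:unif}, $\sqrt{\eta_n}(\bfV_n-\bfv_n)\to0$ in $L^2(D)$. Both $\bfm_n-\eta_n\bfv_n$ and $\eta_n|\bfV_n|^2-\bfm_n\cdot\bfv_n$ therefore tend to zero in $L^1(D)$. We conclude that $\bfm=\eta\bfv$ and
\begin{equation}\label{eq:kin}
\bfm_n\otimes\bfv_n\rightharpoonup\eta\bfv\otimes\bfv,\qquad\eta_n|\bfV_n|^2\rightharpoonup\eta|\bfv|^2\qquad\text{in }L^1(D).
\end{equation}

\subsection{Freezing the flow}\label{s:freeze}

Let $0<\varepsilon\leq\frac12$. By uniform continuity, we can split $[0,T]$, or any $[0,\tau]$, into finitely many intervals $J=[t_0,t_1]$ on which $|\nabla\bfphi(t_0)\bfA(t)-\mathbb I|\leq\varepsilon$ in the operator norm. The partition does not depend on $n$.

On such an interval we compose $\bfphi$ and all unknowns with the time-independent map $\bfchi=\bfphi(t_0)^{-1}$. This map preserves measure, and
\[
\partial_i^{\bfphi\circ\bfchi}(f\circ\bfchi)=(\partial_i^{\bfphi}f)\circ\bfchi .
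\]
The relabelling therefore preserves the equations, all spatial integrals, the bounds \eqref{eq:unif} and the weak convergences. The matrix associated with $\bfphi\circ\bfchi$ is $(\nabla\bfphi(t_0)\bfA)\circ\bfchi$. When working on a single interval $J$, we may thus assume that
\begin{equation}\label{eq:near}
|\bfA-\mathbb I|\leq\varepsilon\quad\text{on }J\times\mt .
\end{equation}

Define $s\in(2,\infty)$ and $q\in(1,2)$ by
\[
\frac1r+\frac1\sigma+\frac1s=1,\qquad q=1+\frac1s,
\]
which is possible by \eqref{eq:sigma}. In the relabelled variables, put
\[
h_n=\Delta^{-1}\Div\bfm_n,\qquad\bfC_n[\beta]=\beta\nabla h_n-(\nabla^2\Delta^{-1}\beta)\,\bfm_n .
\]
By \eqref{eq:unif} and H\"older's inequality, at every time,
\begin{equation}\label{eq:hC}
\|h_n\|_{W^{1,r}}\leq C,\qquad\|\bfC_n[\beta]\|_{\sigma'}\leq C\|\beta\|_s .
\end{equation}
The first inequality in \eqref{eq:sigma} says that $\frac1r-\frac1N<\frac12-\frac1s$. Hence $W^{1,r}$ embeds compactly into $L^{2s/(s-2)}\subset L^2$.

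The following identity gives both the pressure estimate and the weak continuity of the effective viscous flux.

\begin{Lemma}\label{l:id}
Assume \eqref{eq:near}. There are functions $e_n$ with
\begin{equation}\label{eq:err}
\|e_n\|_q\leq c_0\varepsilon\big(\|p_n\|_q+\|\nabla^{\bfphi}\bfv_n\|_2\big)\quad\text{on }J,\qquad c_0=c_0(N,q,\lambda,\mu),
\end{equation}
such that the following holds. If $\beta\in C_{\rm weak}(J;L^2)$ is bounded and solves $\partial_t\beta+\Div^{\bfphi}(\beta\bfv_n+\bfj)=g$ with $\bfj,g\in L^2(J\times\mt)$, then
\begin{equation}\label{eq:id}
\begin{aligned}
\int_J\int_{\mt}\big(G_n-\mean{p_n}-e_n\big)\beta\dxt
&=-\Big[\int_{\mt}h_n\beta\dx\Big]_{t_0}^{t_1}\\
&\quad+\int_J\int_{\mt}\big(h_ng+\bfA\bfj\cdot\nabla h_n+\bfA\bfv_n\cdot\bfC_n[\beta]\big)\dxt .
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
We omit the index $n$ and define $e=G-\mean p-\mathcal R_{ij}(A_{jl}\mathbb T_{il})$. The tensor $\mathbb T^0=p\mathbb I-\mathbb S(\nabla\bfv)$ satisfies $\mathcal R_{ij}\mathbb T^0_{ij}=p-\mean p-\nu\Div\bfv$. Hence
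\[
e=\mathcal R_{ij}\big(\mathbb T^0_{ij}-A_{jl}\mathbb T_{il}\big)+\nu\big(\Div\bfv-\Div^{\bfphi}\bfv\big).
\]
By \eqref{eq:near}, both brackets are bounded pointwise by $c\varepsilon(p+|\nabla^{\bfphi}\bfv|)$, which proves \eqref{eq:err}. Applying $\Delta^{-1}\Div$ to \eqref{eq:mom} gives
\[
G-\mean p-e=-\partial_th-\mathcal R_{ij}\big(m_i(\bfA\bfv)_j\big).
\]
Multiply by $\beta$ and integrate. For the first term on the right, use $h\in W^{1,2}(J\times\mt)$ as a test function in the equation for $\beta$, which is allowed by density. For the second, use the symmetry of $\mathcal R_{ij}$. This gives \eqref{eq:id}.
\end{proof}

\subsection{Pressure estimates}

We claim that
\begin{equation}\label{eq:press}
\sup_n\|p_n\|_{L^q(D)}<\infty .
\end{equation}
Fix $\varepsilon$ with $4c_0\varepsilon\leq1$ and an interval $J$ of the corresponding partition. By \eqref{eq:renn}, Lemma~\ref{l:id} applies with
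\[
\beta=p_n^{1/s},\qquad\bfj=0,\qquad g=(1-\gamma/s)\beta d_n .
\]
Since $\|\beta\|_s\leq C$, estimates \eqref{eq:hC} and \eqref{eq:unif} bound the right-hand side of \eqref{eq:id} by
\[
C+C\int_J\big(\|h_n\|_{2s/(s-2)}\|d_n\|_2+\|\bfv_n\|_\sigma\big)\dt\leq C .
\]
On the left, the integrals of $d_n\beta$ and $\mean{p_n}\beta$ are bounded as well. Finally, $p_n\beta=p_n^q$ and $\|\beta\|_{q'}=\|p_n\|_q^{q-1}$. By \eqref{eq:err} and Young's inequality,
\[
\int_J\|p_n\|_q^q\dt\leq C+c_0\varepsilon\int_J\big(2\|p_n\|_q^q+\|\nabla^{\bfphi}\bfv_n\|_2^q\big)\dt\leq C+\frac12\int_J\|p_n\|_q^q\dt .
\]
The last integral is finite because $\eta_n$ is bounded. We absorb it and sum over $J$ to obtain \eqref{eq:press}.

\subsection{Strong convergence of the density}

Fix an integer $k\geq2$ and put
\[
z_n=\min\{\max\{\eta_n,1/k\},k\},\qquad g_n=\mathbf 1_{\{\eta_n\notin(1/k,k)\}}\,z_nd_n .
\]
By \eqref{eq:renn}, $\partial_tz_n+\Div^{\bfphi}(z_n\bfv_n)=g_n$. Arguing as for \eqref{eq:weak}, and taking a diagonal subsequence in $k$, we may assume that $z_n\to z$ in $C_{\rm weak}([0,T];L^2)$ and $g_n\rightharpoonup g$ in $L^2(D)$. Then $1/k\leq z\leq k$, and \eqref{eq:prod} gives
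\begin{equation}\label{eq:z}
\partial_tz+\Div^{\bfphi}(z\bfv)=g .
\end{equation}

\begin{Lemma}[Effective viscous flux]\label{l:flux}
For every $\tau\in[0,T]$,
\[
\lim_{n\to\infty}\int_0^\tau\!\!\int_{\mt}G_n(z_n-z)\dxt=0 .
\]
\end{Lemma}

\begin{proof}
Given $\varepsilon$, partition $[0,\tau]$ as in Section~\ref{s:freeze}. On each interval $J$, apply Lemma~\ref{l:id} to $\beta_n=z_n-z$, with $\bfj=z(\bfv_n-\bfv)$ and source $g_n-g$. We show that the right-hand side of \eqref{eq:id} tends to zero.

For every $t$, we have $\beta_n(t)\rightharpoonup0$ weakly-$*$ in $L^\infty$. By \eqref{eq:weak}, $h_n(t)$ converges weakly in $W^{1,r}$, hence strongly in $L^2$, and it is bounded uniformly in $t$. So the boundary term and the integral of $h_n(g_n-g)$ tend to zero. The integral containing $\bfj$ tends to zero by \eqref{eq:prod}, applied to $z\bfA^\top\nabla h_n$.

For the last term put $\Phi_n=\nabla\Delta^{-1}\beta_n$. The field $\bfm_n-\nabla h_n$ is solenoidal and $\nabla\Phi_n$ is symmetric. The product rule therefore shows that the $j$-th component of $\bfC_n[\beta_n]$ equals
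\[
\mean{\beta_n}\partial_jh_n+\Div\big(\Phi_n\,\partial_jh_n-\Phi_{n,j}(\bfm_n-\nabla h_n)\big)-\partial_j(\Phi_n\cdot\nabla h_n).
\]
For every $t$, $\Phi_n(t)$ tends to zero weakly in $W^{1,4}$, hence uniformly. Also $\mean{\beta_n(t)}\to0$, while $\bfm_n$ and $\nabla h_n$ are bounded in $L^r$. Thus $\bfC_n[\beta_n](t)\to0$ in distributions, and weakly in $L^{\sigma'}$ by \eqref{eq:hC}. By \eqref{eq:prod}, the last term in \eqref{eq:id} tends to zero.

On the left of \eqref{eq:id}, $\int_J\mean{p_n}\mean{\beta_n}\dt\to0$ by dominated convergence. We sum over $J$ and use $|\beta_n|\leq k$, \eqref{eq:err} and \eqref{eq:press}:
\[
\limsup_{n\to\infty}\Big|\int_0^\tau\!\!\int_{\mt}G_n\beta_n\dxt\Big|\leq c_0k\varepsilon\,\sup_n\int_0^T\big(\|p_n\|_q+\|\nabla^{\bfphi}\bfv_n\|_2\big)\dt\leq Ck\varepsilon .
\]
Here $C$ does not depend on the partition, so we may let $\varepsilon\to0$.
\end{proof}

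\begin{Lemma}\label{l:strong}
For every $\tau\in[0,T]$, $\eta_n(\tau)\to\eta(\tau)$ in $L^1(\mt)$.
\end{Lemma}

\begin{proof}
Let $H(z)=z\log z-z$. Mollify \eqref{eq:z} in space, multiply by the bounded function $\log[z]_\delta$, and let $\delta\to0$ using Lemma~\ref{l:DL} with $\bfw=\bfA\bfv$. As $z$ is weakly continuous, we obtain for every $\tau$
\[
\Big[\int_{\mt}H(z)\dx\Big]_0^\tau=\int_0^\tau\!\!\int_{\mt}(g\log z-zd)\dxt .
\]
The same identity holds for $(z_n,g_n,d_n)$. We subtract the two and use that $z_n(0)\to z(0)$ in $L^1$, $g_n\rightharpoonup g$ and $d_n\rightharpoonup d$. This gives, as $n\to\infty$,
\[
\int_{\mt}\big(H(z_n)-H(z)\big)(\tau)\dx=\int_0^\tau\!\!\int_{\mt}\Big(g_n\log\frac{z_n}z-(z_n-z)d_n\Big)\dxt+o(1).
\]
Now insert $\nu d_n=p_n-G_n$. By Lemma~\ref{l:flux}, and since $(z_n-z)p(z)\rightharpoonup0$,
\begin{equation}\label{eq:entropy}
\int_{\mt}\big(H(z_n)-H(z)\big)(\tau)\dx=\int_0^\tau\!\!\int_{\mt}\Big(g_n\log\frac{z_n}z-\frac{\Pi_n}\nu\Big)\dxt+o(1),
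\end{equation}
where $\Pi_n=(z_n-z)(p(\eta_n)-p(z))$. As $z\in[1/k,k]$, the value $z_n$ lies between $z$ and $\eta_n$. Hence $\Pi_n\geq0$.

We estimate the integrand on the right of \eqref{eq:entropy} pointwise.
\begin{itemize}
\item Where $1/k<\eta_n<k$, it is non-positive because $g_n=0$.
\item Where $\eta_n\leq1/k$, it is at most $2k^{-1}\log k\,|d_n|$.
\item Where $\eta_n\geq k$, we have $z_n=k$ and $\Pi_n\geq ak^{\gamma-1}(k-z)^2$. On $[1/k,k]$, the convex function $z\mapsto k\log(k/z)$ lies below its chord, and hence below $3(k-z)\log k$. The integrand is therefore at most
\[
3\log k\,(k-z)|d_n|-\frac a\nu k^{\gamma-1}(k-z)^2\leq\frac{9\nu}{4a}\,k^{1-\gamma}(\log k)^2\,d_n^2 .
\]
\end{itemize}
On the left of \eqref{eq:entropy} we use
\[
H(z_n)-H(z)-(z_n-z)\log z=z_n\log\frac{z_n}z-z_n+z\geq(\sqrt{z_n}-\sqrt z)^2,
\]
which follows from $\log\xi\geq1-1/\xi$ with $\xi=\sqrt{z_n/z}$. Since $z_n(\tau)\rightharpoonup z(\tau)$ and $d_n$ is bounded in $L^2(D)$, we conclude that
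\[
\limsup_{n\to\infty}\big\|\sqrt{z_n(\tau)}-\sqrt{z(\tau)}\big\|_2^2\leq C\alpha_k,\qquad\alpha_k=k^{-1}\log k+k^{1-\gamma}(\log k)^2,
\]
with $C$ independent of $k$.

The means of $z_n(\tau)$ and $z(\tau)$ are bounded uniformly in $n$ and $k$. Moreover, $\|(\eta_n-z_n)(\tau)\|_1\leq k^{-1}+Ck^{1-\gamma}$, and the same bound holds for $(\eta-z)(\tau)$ by weak lower semicontinuity. The Cauchy--Schwarz inequality now gives
\[
\limsup_{n\to\infty}\|\eta_n(\tau)-\eta(\tau)\|_1\leq C\big(\sqrt{\alpha_k}+k^{-1}+k^{1-\gamma}\big).
\]
The right-hand side tends to zero as $k\to\infty$, because $\gamma>1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:limit}}

By Lemma~\ref{l:strong} and dominated convergence, $\eta_n\to\eta$ in $L^1(D)$. By \eqref{eq:press} and Vitali's theorem, $p_n\to p(\eta)$ and $P(\eta_n)\to P(\eta)$ in $L^1(D)$. Together with \eqref{eq:weak} and \eqref{eq:kin}, this allows us to pass to the limit in \eqref{eq:a1} and \eqref{eq:mom}. We obtain (a) and (b) of Definition~\ref{d:path}.

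For (c), multiply \eqref{eq:energy} by $\psi\geq0$, integrate by parts in time and drop the friction term. The energies converge weakly in $L^1(0,T)$ by \eqref{eq:kin}, and the initial energies converge to $\mathscr E_0$. The viscous dissipation is weakly lower semicontinuous. This proves (c).

It remains to prove \eqref{eq:ren}. Suppose first that $\theta'$ has compact support. Then $\theta(\eta_n)$ and $\theta'(\eta_n)\eta_n$ are uniformly bounded and converge in $L^2(\mt)$ at every time, so \eqref{eq:ren} follows from \eqref{eq:renn}.

For a general bounded $\theta\in C^1$, apply this to $\xi\mapsto\theta(0)+\int_0^\xi\theta'\zeta_j$, where the $\zeta_j$ are continuous and $0\leq\zeta_j\uparrow\mathbf 1_{[0,k)}$. Dominated convergence yields \eqref{eq:ren} with $\theta(\eta)$ replaced by $\theta(\min\{\eta,k\})$ and $\theta'(\eta)$ by $\mathbf 1_{\{\eta<k\}}\theta'(\eta)$. As $k\to\infty$, the left-hand side converges to that of \eqref{eq:ren}. The contribution of $\{\eta\geq k\}$ to the right-hand side tends to zero because $\theta$ is bounded. Thus the limit in Remark~\ref{r:ren} exists, and \eqref{eq:ren} holds. \qed

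\section{Proof of Theorem \ref{t:main}}\label{s:5}

\subsection{Stochastic compactness}

Let $(\Omega_0,\mf^0,(\mf^0_t)_{t\geq0},\mathbb P_0)$ be the $K$-dimensional Wiener space with its augmented filtration and canonical process $W$. Let $\bfphi$ solve \eqref{eq:flow}. After a modification on a null set, all its paths are admissible. Theorem~\ref{t:approx}, applied to each path, defines random variables $X_n=(\eta_n,\bfv_n)$.

The constant in \eqref{eq:unif} does not depend on the path. Hence all $X_n$ take values in one product $\mathcal K$ of closed balls about the origin in $L^\gamma(D)$ and $L^2(D,\R^N)$. With the weak topology, $\mathcal K$ is compact and metrisable; let $\operatorname{dist}$ be a metric for it.

Lemma~\ref{l:young} provides a subsequence and a probability measure $\mathbb P$ on $\Omega=\Omega_0\times\mathcal K$, whose first marginal is $\mathbb P_0$. Let $\mf$ be the completed product $\sigma$-field. We regard $W$ and $\bfphi$ as functions of the first coordinate, and denote the second coordinate by $X=(\eta,\bfv)$.

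A Young measure is carried by the cluster points of its generating sequence \cite{Va}. We recall the argument. For $j\in\mathbb N$, the function
\[
\Psi_j(\omega,X)=\inf_{n\geq j}\operatorname{dist}(X,X_n(\omega))
\]
is bounded, measurable in $\omega$ and Lipschitz in $X$. It vanishes at $(\omega,X_n(\omega))$ for $n\geq j$. By Lemma~\ref{l:young}, all $\Psi_j$ vanish $\mathbb P$-a.s. Almost surely, then, $X$ is the limit of a subsequence of $(X_n(\omega))$. By Theorem~\ref{t:limit}, it is a renormalised dissipative solution along $\bfphi(\omega)$. We use the weakly continuous representatives of $\eta$ and $\eta\bfv$, and set them to zero on the exceptional null set.

\subsection{The filtration}

Let $\mathbf r_t:\mathcal K\to\mathcal K$ be multiplication by the indicator function of the time interval $(0,t)$. This map is continuous, and $\mathfrak G_t=\mf^0_t\vee\sigma(\mathbf r_tX)$ defines a filtration. By Theorem~\ref{t:approx}, $\mathbf r_tX_n$ is $\mf_t^0$-measurable.

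Let $Y$ be bounded and $\mf^0_t$-measurable, let $\zeta\in C(\mathcal K)$, and let $Z$ be a bounded measurable function of the increments of $W$ after time $t$. Then
\[
\mathbb E_0[Z\,Y\zeta(\mathbf r_tX_n)]=\mathbb E_0[Z]\ \mathbb E_0[Y\zeta(\mathbf r_tX_n)].
\]
By Lemma~\ref{l:young}, the same identity holds for $X$ under $\mathbb P$. A monotone class argument shows that these increments are independent of $\mathfrak G_t$. So $W$ is a $(\mathfrak G_t)$-Wiener process. By continuity of its paths, it remains one for the complete right-continuous augmentation $(\mf_t)$ of $(\mathfrak G_t)$. The flow $\bfphi$ still solves \eqref{eq:flow}, because the stochastic integrals are limits in probability of the same Riemann sums.

Finally we check adaptedness. For $\bfv$ it holds by the definition of $\mathfrak G_t$. In a separable Banach space, the weak and the norm topology have the same Borel sets. Hence $\mathbf r_tX$ is also $\mf_t$-measurable for the norm topology. For $0<t\leq T$ and smooth $\psi$, weak continuity gives, almost surely,
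\[
\int_{\mt}(\eta,\eta\bfv)(t)\,\psi\dx=\lim_{j\to\infty}\,\lim_{k\to\infty}\ j\int_{t-1/j}^t\int_{\mt}\min\{|\eta|,k\}\,(1,\bfv)\,\psi\dxt' .
\]
Each integral on the right is a norm continuous function of $\mathbf r_tX$. Thus $\eta(t)$ and $(\eta\bfv)(t)$ are $\mf_t$-measurable, and at $t=0$ they are deterministic. All conditions of Definition~\ref{d:mart} hold, and Theorem~\ref{t:main} is proved. \qed

\end{document}
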